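\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\begin{document}
\newcommand{\avg}[1]{\langle{#1}\rangle}
\newcommand{\NU}{{\cal N}_U}
\newcommand{\NSG}{{\cal N}_{SG}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{A statistical mechanics count of unlabelled scale-free networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the non-isomorphic simple networks on $N$ nodes with a given scale-free degree sequence of exponent $\gamma>2$, without a structural cutoff. Let $\delta$ be the minimal degree and $s=\max(\delta,2)$. We prove that below $\gamma_c=2+1/(s-1)$ the entropy contains an explicit term of order $N^{1-(\gamma-2)(1-1/s)}$, which exceeds the whole correction due to loops and double links. The term comes from a condensation of the nodes of degree $\delta$ on the hubs. For $\gamma>\gamma_c$ and $\delta\ge3$, symmetries change the count only by a factor $1+o(1)$. The conjectured leading entropy $(\avg{k}/2-1)N\log N$ is correct for $\delta\ge2$. It fails when a finite fraction of the nodes are leaves, and then scale-free networks outnumber regular ones.
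\end{abstract}
\maketitle

{\bf How many different networks share a degree distribution? The usual answers count networks whose nodes carry labels, so that one structure is counted many times. Here each structure is counted once. In scale-free networks this is more than a division by a factorial. Nodes with the same neighbours behave as identical bosons, and they condense on the hubs. The condensate lowers the effective degree of the largest hubs to a common value, which we compute together with the entropy gained.}

Bianconi \cite{Bianconi} assigned to a degree sequence with $L$ links the energy $E=\sum_i\log k_i!$ and estimated the number of distinguishable simple graphs as
\be
\NSG\propto(2L)!!\,\exp\Big[-E-\tfrac12\big(\avg{k^2}/\avg{k}\big)^2\Big].
\label{source}
\ee
She concluded that this number is largest for homogeneous networks and smallest for scale-free networks with $\gamma\to2$. The estimate is heuristic and needs the structural cutoff $k_i=O(N^{1/2})$. It also treats as distinguishable two graphs that differ only in the names of their nodes.

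The related literature falls into three classes. The first counts labelled graphs \cite{BC,Bollobas80,Bianconi09,LW}. For power laws with their natural cutoff, Gao and Wormald \cite{GW} give an asymptotic formula when $\gamma>1+\sqrt3$. The second finds conditions under which a random graph with given degrees has no symmetry \cite{Bollobas82,MW,BGS}. These conditions exclude the hubs of networks with $\gamma<3$. The third studies unlabelled ensembles directly. When only the number of links is constrained, sparse unlabelled graphs condense into isolated nodes and a denser core \cite{Wright,Luczak,EK}. For scale-free degrees, Paton {\em et al.} \cite{Paton} pointed out that even the leading term of the unlabelled entropy is unknown. They conjectured that it is $(\avg{k}/2-1)N\log N$.

In this paper we remove both the labels and the structural cutoff from Eq.~(\ref{source}), and we prove the resulting formula. The tools are Burnside's lemma, used as in \cite{Bollobas82,MW}, the cycle-index method of Read \cite{Read}, and the switchings of McKay \cite{McKay}. The pairing of leaves found below is an analogue of the condensation in \cite{Wright,Luczak}. The condensation on hubs has, to our knowledge, no earlier counterpart.

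We consider $N$ nodes with degrees $k_i\ge1$ of sum $2L$. There are $N_k$ nodes of degree $k$. The minimal degree $\delta$ is fixed and the maximal degree is $\Delta$. We assume that, for constants $\gamma>2$, $A$ and $c>0$,
\be
\#\{i:k_i\ge k\}\le ANk^{1-\gamma}\quad(k\ge1),\qquad N_\delta\ge cN,\qquad \sum_{k\ge3}N_k\ge cN .
\label{hyp}
\ee
This allows the natural cutoff $\Delta\sim N^{1/(\gamma-1)}$. Throughout, $N$ is large and implicit constants depend only on $\gamma,A,c,\delta$. The letter $C$ denotes such a constant, not always the same one.

Let $\NSG$ be the number of labelled simple graphs with these degrees, and $\NU$ the number of their isomorphism classes. Let $M=2L-N_1$ be the number of stubs (half-links) that are not on leaves. We define
\be
W=\frac{(M/e)^{M/2}\,e^{-E}}{\prod_{k\ge2}N_k!},\qquad
K=\begin{cases}\sqrt M,&\delta=1,\\ M/(\delta!\,N_\delta)^{1/\delta},&\delta\ge2,\end{cases}
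\ee
and
\be
\Phi=\sum_i\varphi(k_i;K),\qquad
\varphi(k;\kappa)=\begin{cases}k\log(k/\kappa)-k+\kappa,&k>\kappa,\\0,&k\le\kappa.\end{cases}
\ee
With $s=\max(\delta,2)$, the degree $K$ is of order $N^{1-1/s}$. We also put
\be
\gamma_c=2+\frac1{s-1},\qquad R=NK^{2-\gamma}\asymp N^{1-(\gamma-2)(1-1/s)},\qquad
\epsilon_N=(N^{3-\gamma}+N^{1/2})\log N .
\ee
For $2<\gamma<\gamma_c$, both $\epsilon_N$ and $\Delta\log N$ are smaller than $R$ by a power of $N$. Finally let $r_i=\max(k_i-\lceil K\rceil,0)$, and call the sequence {\em balanced} if $\delta\max_ir_i\le\sum_ir_i$.

\medskip\noindent{\bf Theorem 1.} {\em Let $2<\gamma<\gamma_c$. For a balanced sequence,}
\be
\log\NU=\log W+\Phi+O(\epsilon_N).
\label{main}
\ee
{\em For any other sequence the formula holds with error $O(\epsilon_N+\Delta\log N)$.}

\medskip
We call {\em hubs} the nodes of degree greater than $K/2$, and denote their set by $H$. The {\em condensate} of a graph is the set of nodes of degree $\delta$ whose neighbours are all hubs. Let $\rho_i$ be the number of neighbours of node $i$ in the condensate.

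\medskip\noindent{\bf Theorem 2.} {\em Let $2<\gamma<\gamma_c$ and let the sequence be balanced. In a uniformly chosen isomorphism class, with probability at least $1-e^{-\epsilon_N}$,}
\be
\sum_{i\in H}\big|k_i-\rho_i-\min(k_i,K)\big|=O\big(\sqrt{R\epsilon_N}\big)=o(R).
\label{screen}
\ee

\noindent{\bf Theorem 3.} {\em If $\delta\ge3$ and $\gamma>\gamma_c$, then $\NU=(1+o(1))\,\NSG/\prod_kN_k!$.}

\medskip
To see the size of $\Phi$, draw the degrees independently from a law $P(k)\sim C_0k^{-\gamma}$ with minimal degree $\delta$, and condition on an even sum. The ratio of $\#\{i:k_i\ge k\}$ to its mean is a martingale in $k$ before the conditioning. Doob's inequality therefore gives (\ref{hyp}) with probability arbitrarily close to one, if $A$ is large. For $\gamma<\gamma_c$ the expected number of nodes above $xK$ diverges for each fixed $x$. The law of large numbers and dominated convergence then give, in probability,
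\be
\Phi=K\int_1^\infty\#\{i:k_i>xK\}\log x\,dx\sim\frac{C_0\,NK^{2-\gamma}}{(\gamma-1)(\gamma-2)^2}.
\label{iid}
\ee
In the same way $\sum_ir_i\asymp R\gg\Delta$, so the sequence is balanced. Thus $\Phi$ exceeds the error in (\ref{main}) by a power of $N$, and the threshold in Theorem 3 cannot be lowered. For $\delta=3$, for example, $\Phi\asymp N^{(7-2\gamma)/3}$ when $\gamma<5/2$, while symmetries are negligible when $\gamma>5/2$.

Theorem 2 says that, once the condensate is removed, the degrees above $K$ have been cut down to about $K$. For $\delta=1$ this level is precisely $\sqrt M$, so the structural cutoff appears without being imposed.

Condition (\ref{hyp}) remains true when $\gamma$ is decreased. For $\delta\le2$ and $\gamma\ge3$ we may therefore use Theorem 1 with exponent $5/2$, and find $\log\NU=\log W+O(N^{1/2}\log N)$. Moreover, for every $\gamma>2$ both $E$ and $\sum_kN_k\log(N/N_k)$ are $O(N)$, so that
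\be
\log\NU=\Big(L-N+\frac{N_1}2\Big)\log N+O(N).
\label{leading}
\ee
This proves the conjecture of \cite{Paton} for $\delta\ge2$ and disproves it for $\delta=1$. The scale-free equilibrium distributions of \cite{Bianconi} have a finite fraction of leaves. Compared with a regular network of the same $N$ and $L$, they have $N^{N_1/2}e^{O(N)}$ times {\em more} isomorphism classes. The ordering found in \cite{Bianconi} for labelled graphs is thus reversed.

\section{Symmetries}

We may assume $2<\gamma<3$. Summation by parts in (\ref{hyp}) gives, for every $T>0$,
\be
\sum_ik_i\min(1,k_i/T)=O(NT^{2-\gamma}),\qquad \sum_ik_i^{\gamma-1}=O(N\log N).
\label{mom}
\ee
In particular $\sum_i\min(k_i,T)^2=O(NT^{3-\gamma})$. Taking $T=\log N$ shows that the sum $J$ of the $\Delta$ largest degrees is $o(N)$. We write $[k]_a=k!/(k-a)!$. An even number $m$ of stubs has $\mu(m)=(m-1)!!$ pairings, and $1\le\mu(m)/(m/e)^{m/2}\le\sqrt2$.

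We first need two facts on labelled graphs. Bounds of the second type go back to \cite{McKay}; see also \cite{GO}.

\medskip\noindent{\bf Lemma 1.} {\em Let a sequence on at most $N$ nodes have even sum $m\ge cN$ and obey the first bound in (\ref{hyp}).}

(a) {\em We have $e^{-O(N^{3-\gamma}\log N)}\le\NSG\prod_ik_i!/\mu(m)\le1$.}

(b) {\em A uniform labelled simple graph with these degrees contains a given set $F$ of links with probability at most $\prod_{ij\in F}\pi_{ij}$, where $\pi_{ij}=\min(1,Ck_ik_j/N)$.}

\medskip\noindent{\em Proof.} (a) The ratio is the probability that a uniform pairing is simple. Choose a constant $k_*$ such that the nodes of degree above $k_*$ carry at most $m/8$ stubs. We pair these stubs first, one at a time. At a step made from node $v$, the number $\beta$ of choices that create a loop or a double link is at most $k_v+\sum_{j\sim v}k_j\le\Delta+J=o(N)$.

Let $\tilde P$ be the law of the process that always chooses uniformly among the other stubs, of which there are at least $m/2$. Then $\tilde P(j\sim v)\le\min(1,4k_vk_j/m)$. The true process avoids all bad choices with probability $\tilde E\prod(1-\beta/f)$, where $f$ is the number of candidates at each step. By Jensen's inequality and (\ref{mom}), minus the logarithm of this probability is at most
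\[
\frac CN\sum_vk_v\Big[k_v+\sum_jk_j\min(1,k_vk_j/N)\Big]
=O\Big(N^{3-\gamma}+N^{2-\gamma}\sum_vk_v^{\gamma-1}\Big)=O(N^{3-\gamma}\log N).
\]
At least $3m/4$ stubs remain. They lie on nodes of degree at most $k_*$ with no links among them. A uniform pairing with bounded degrees is simple with probability bounded away from zero \cite{BC,Bollobas80}.

(b) It suffices to prove the bound with factors $Ck_ik_j/N$, because it can then be applied to the links of $F$ with $\pi_{ij}<1$. If $|F|>m/8$, part (a) bounds the probability by
\[
e^{o(N)}\frac{\mu(m-2|F|)}{\mu(m)}\prod_{ij\in F}k_ik_j\le\prod_{ij\in F}\frac{2e\,k_ik_j}m .
\]
Otherwise we add the links one by one. Take a graph containing the earlier links $F_0$ and the link $ij$. Choose an oriented link $vw\notin F_0$ with $v$ neither equal nor adjacent to $i$, and $w$ neither equal nor adjacent to $j$. There are at least $m-2|F_0|-2J-2\Delta\ge m/2$ choices. Replace $ij,vw$ by $iv,jw$. The new graph contains $F_0$ and arises in at most $k_ik_j$ ways. Hence $ij$ has conditional probability at most $2k_ik_j/m$. $\Box$

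\medskip
We now prove the upper bound in Theorem 1. Let $\gamma<\gamma_c$ and $B=NK^{1-\gamma}$. Since $(s-1)(\gamma-2)<1$,
\be
B\to\infty,\qquad B=O(N^{1/s}),\qquad B^s+R^2/N+N^{1-(\gamma-1)/s}=O(N^{3-\gamma}).
\label{scales}
\ee
There are $O(B)$ hubs and they carry $O(R)$ stubs. Put $k_0=\varepsilon N^{1/s}<K/2$, where $\varepsilon$ is a small constant to be chosen last. We let the nodes of degree above $k_0$ keep their labels, which can only increase the count. By (\ref{scales}), $\prod_{k>k_0}N_k!=e^{O(\epsilon_N)}$.

The condensate is specified by the number of its nodes attached to each $\delta$-subset of $H$. This gives at most $(N+1)^{|H|^\delta}=e^{O(\epsilon_N)}$ possibilities. Fix one of them, with $t$ nodes, so that $\delta t=\sum_i\rho_i=O(R)$, and delete it. If $\delta=1$ we also delete the other leaves, and mark as {\em open} the stubs to which they were attached. No information is lost, because the number of isolated links is determined by the rest.

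In the remaining graph node $i$ has $k_i'=k_i-\rho_i$ stubs. Their total is $M'=M-2\delta t$ if $\delta\ge2$, and $M'=M-t$ if $\delta=1$. For $2\le k\le k_0$ there remain $N_k'$ nodes of original degree $k$. Let $\Gamma$ be the group that permutes the nodes within each of these classes. The remaining graph obeys the following rule:
\begin{center}
($*$) no hub has an open stub, and no node of original degree $\delta$ is linked only to hubs.
\end{center}
We must bound the number $\Omega$ of $\Gamma$-orbits of such graphs. Its natural scale is
\[
W'=\frac{(M'/e)^{M'/2}}{|\Gamma|\prod_ik_i'!}.
\]
We have $(M'/e)^{M'/2}=(M/e)^{M/2}M^{-(M-M')/2}e^{O(R^2/N)}$ and $[N_\delta]_t=N_\delta^te^{O(R^2/N)}$. The definition of $K$ then gives $W'/W=e^{O(\epsilon_N)}\prod_i[k_i]_{\rho_i}K^{-\rho_i}$. By Stirling's formula,
\be
\log\frac{W'}W=\sum_i\int_{k_i'}^{k_i}\log\frac xK\,dx+O(\epsilon_N).
\label{ratio}
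\ee
This holds for any $\rho$ with $O(B)$ nonzero entries and sum $O(R)$.

The central estimate says that, without a condensate, symmetries can only be profitable for hubs well above $K$.

\medskip\noindent{\bf Lemma 2.} {\em There is a constant $\eta>0$ such that, uniformly over condensates,}
\[
\log\Omega\le\log W'+\sum_{i\in H}\varphi\big(k_i';(1+\eta)K\big)+O(\epsilon_N).
\]

\noindent{\em Proof. Step 1: Burnside's lemma.} Let $\sigma\in\Gamma$ move the set $S$. Let it have $\nu_{k\ell}$ cycles of length $\ell\ge2$ on nodes of degree $k$, and put $m_k=\sum_\ell\ell\nu_{k\ell}$. A $\sigma$-invariant graph has three parts:
\begin{itemize}
\item[(i)] the invariant set $F$ of links and open stubs that touch $S$;
\item[(ii)] the open stubs of the fixed nodes;
\item[(iii)] a simple graph on the other stubs of the fixed nodes.
\end{itemize}
Suppose that (i) and (ii) use $a_i$ stubs of the fixed node $i$, and $n=\sum_kkm_k+\sum_ia_i$ stubs in all. Then (iii) has at most $\mu(M'-n)/\prod_{i\notin S}(k_i'-a_i)!$ choices. Hence
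\be
\frac\Omega{W'}\le\sum_{\{\nu_{k\ell}\}}\ \sum_{\rm(i),(ii)}\frac{\mu(M'-n)}{(M'/e)^{M'/2}}
\prod_k\frac{[N_k']_{m_k}\,k!^{m_k}}{\prod_\ell\ell^{\nu_{k\ell}}\nu_{k\ell}!}\prod_{i\notin S}[k_i']_{a_i},
\label{burn}
\ee
where one $\sigma$ is chosen for each cycle type. At the cost of a factor $M+1$ we may fix $n$. We put $u=n/M'\le1$.

{\em Step 2: product weights.} Let $\psi(x)=-\log(1-x/M')$. The first factor in (\ref{burn}) is at most $\sqrt2\,M'^{-n/2}\exp(\frac12\int_0^n\psi)$. By (\ref{hyp}), $M'-2N_2'\ge cN$, so $\psi(2m_2)=O(1)$. Furthermore,
\[
\frac12\int_0^{2m_2}\psi\le\sum_{j=1}^{m_2}\psi(2j),\qquad
[N_2']_{m_2}\le N_2'^{\,m_2}\exp\Big[-\sum_{j=0}^{m_2-1}\psi(2j)\Big].
\]
The mean of $\psi$ over $[2m_2,n]$ is at most $2u$ if $u\le1/2$, and is always at most $1+\psi(2m_2)$. Therefore, for a constant $C_1$,
\be
[N_2']_{m_2}\frac{\mu(M'-n)}{(M'/e)^{M'/2}}\le CN_2'^{\,m_2}M'^{-n/2}e^{C_1u(n-2m_2)} .
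\label{deplete}
\ee
Choose constants $b>0$ and $y<1$ with $2N_2'e^{2b}/M'\le y$. Put $\tau=e^{(C_1+b)u}$ and $\tau_2=e^{bu}$. The last exponential in (\ref{deplete}) equals $e^{-bu^2M'}\tau^{n-2m_2}\tau_2^{2m_2}$.

If $k\le\kappa$ then $[k]_a\le k^a$. If $k>\kappa\ge1$ then
\[
[k]_a\le\kappa^a\prod_{\kappa<j\le k}(j/\kappa)\le k\,e^{\varphi(k;\kappa)}\kappa^a .
\]
We apply this with $\kappa_i=(1+\eta)K/\tau^2$ for the hubs and $\kappa_i=K/(2\tau^2)$ for the other nodes. Only $O(B)$ nodes have $k_i'>\kappa_i$, so the prefactors $k$ contribute $e^{O(\epsilon_N)}$. For $k>\kappa$ we have $\partial\varphi/\partial\log\kappa=-(k-\kappa)$, and so (\ref{mom}) gives
\[
\sum_i\varphi(k_i';\kappa_i)\le\sum_{i\in H}\varphi\big(k_i';(1+\eta)K\big)+CuR .
\]
The last term is harmless, because $CuR-bu^2M'\le O(R^2/N)$.

The other factors in (\ref{burn}) now give a weight $x_i$ to each used stub of a fixed node $i$, and a weight $y_k$ to each moved node of degree $k$. These weights are
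\be
x_i=\frac{\tau\min(k_i',\kappa_i)}{\sqrt{M'}},\qquad y_2=\frac{2N_2'\tau_2^2}{M'}\le y,\qquad
y_k=N_k'\,k!\Big(\frac\tau{\sqrt{M'}}\Big)^k\quad(k\ge3).
\ee
Put $X=K/(\tau\sqrt{M'})\asymp N^{1/2-1/s}$. Then $x_i\le(1+\eta)X$ on hubs and $x_i\le X/2$ elsewhere. By the definition of $K$,
\be
y_\delta X^\delta\le1+o(1)\quad(\delta\ge2),\qquad X\le1+o(1)\quad(\delta=1).
\label{crit}
\ee
We keep these weights and drop the constraint on $n$. Part (ii) exists only for $\delta=1$, and by ($*$) it contributes at most $\prod_{i\notin H}(1-x_i)^{-1}=e^{O(\sqrt N)}$. It remains to show that
\be
Z=\sum_{\{\nu_{k\ell}\}}T(\sigma)\prod_{k,\ell}\frac{(y_k^\ell/\ell)^{\nu_{k\ell}}}{\nu_{k\ell}!}\le e^{O(\epsilon_N)},
\qquad T(\sigma)=\sum_F\prod_{i\notin S}x_i^{\deg_F(i)} .
\label{Z}
\ee

{\em Step 3: invariant wirings.} Give labels to the stubs of $S$. In a {\em wiring}, each of them is paired with another, or is left open, or is assigned to a fixed node $i$ with weight $x_i$. A {\em lift} of $\sigma$ is a permutation of these stubs that sends the stubs of $v$ to those of $\sigma(v)$.

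Let $\Lambda$ be the group that permutes the stubs within each node of $S$. There are $|\Lambda|$ lifts. The wirings that represent a given invariant $F$ form one $\Lambda$-orbit, and the lifts that preserve one of them form a coset of its stabilizer. Each $F$ thus gives exactly $|\Lambda|$ pairs consisting of a lift and an invariant wiring. Hence $T(\sigma)$ is at most the average, over lifts, of the total weight of the invariant wirings obeying ($*$).

For $j\ge2$ define
\[
p_j=\sum_{i\in H}x_i^j,\qquad \bar p_j=\sum_{i\notin H}x_i^j,\qquad
Y_j=\min\big(\sqrt j\,|G_j|,\,2\sqrt M\big),\qquad q_j=Y_j+2+\bar p_j ,
\]
where the $G_j$ are independent standard Gaussians. Fix a lift, and first choose which of its cycles are assigned to hubs. A chosen cycle of length $j$ has weight $p_j$. Suppose that $b_j$ cycles of length $j$ are left. Each of them is open, or paired with itself (in at most one way), or assigned to a node outside $H$, or paired with another cycle of length $j$ (in $j$ ways). Their total weight is at most
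\[
\sum_a\binom{b_j}{2a}(2a-1)!!\,j^a(2+\bar p_j)^{b_j-2a}
=\sum_a\binom{b_j}{2a}\big\langle(\sqrt jG_j)^{2a}\big\rangle(2+\bar p_j)^{b_j-2a}\le2\avg{q_j^{b_j}} .
\]
For the last inequality, note that $G^2$ has mean $2a+1$ under the Gaussian law tilted by $G^{2a}$. Since $j(2a+1)\le2M$, Markov's inequality shows that the truncation keeps at least half of each moment. The factor $2$ is needed only when $b_j>0$, which happens for at most $\sqrt{2M}$ values of $j$.

Now consider a cycle of $\sigma$ of length $\ell$ and degree $k$. The $\ell$-th power of a uniform lift permutes the stubs of one of its nodes uniformly, independently for different cycles of $\sigma$. A $j$-cycle of this permutation gives a $j\ell$-cycle of the lift. Let $h_k$ be the cycle index of the symmetric group on $k$ letters. The average over lifts attaches to our cycle the factor
\[
f_{k\ell}=h_k(p_\ell+q_\ell,\,p_{2\ell}+q_{2\ell},\dots,p_{k\ell}+q_{k\ell})-{\bf1}_{k=\delta}\,h_k(p_\ell,p_{2\ell},\dots,p_{k\ell}),
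\]
in which the subtraction expresses ($*$). Thus $T(\sigma)\le2^{\sqrt{2M}}\avg{\prod f_{k\ell}^{\nu_{k\ell}}}$. Summing over all $\nu_{k\ell}$, we obtain
\be
Z\le2^{\sqrt{2M}}\Big\langle\exp\sum_{s\le k\le k_0}\ \sum_{\ell\ge2}\frac{y_k^\ell f_{k\ell}}\ell\Big\rangle .
\label{cycle}
\ee

{\em Step 4: the sum over cycles.} By (\ref{mom}), $\sum_i(x_i/X)^2=O(B)$. Hence, for $j\ge2$,
\be
p_j\le CB\big[(1+\eta)X\big]^j,\qquad\bar p_j\le CB\,(X/2)^j .
\label{pj}
\ee
Put $Q=C(B+N^{2/s-1/2})$ with $C$ large. Then $Q=O(N^{1/s})$, and $Q^s=O(\epsilon_N)$ if $s\ge3$. There are three cases.

{\em Degrees $k>s$.} With $\bar X=\max(1,2X)$ we have $p_j+q_j\le Q\bar X^j$, and so $f_{k\ell}\le\bar X^{k\ell}\binom{Q+k-1}k$. Also
\[
y_k\bar X^k\le w_k:=Nk!\,(C_2N^{-1/s})^k ,
\]
where $C_2$ does not depend on $\varepsilon$. For small $\varepsilon$ and $s<k\le k_0$ we have $w_k\le w_{s+1}=O(N^{-1/s})$. The sum over $\ell$ is then at most $w_k^2\binom{Q+k-1}k$. Consecutive terms of this sequence have ratio $C_2^2N^{-2/s}(k+1)(Q+k)$, which is at most $1/2$ for small $\varepsilon$. The total is therefore $O(N^{-2/s}Q^{s+1})$. This is $O(\sqrt N)$ if $s=2$ and $O(Q^s)$ if $s\ge3$.

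{\em Degree $k=s=\delta\ge3$.} Here $X\to\infty$, so $q_j\le Q(X/2)^j$. Every monomial of $f_{\delta\ell}$ contains a factor $q_j$ with $j\ge\ell$. Hence
\[
f_{\delta\ell}\le(2Q)^\delta\,2^{-\ell}\,[(1+\eta)X]^{\delta\ell}.
\]
By (\ref{crit}), for small $\eta$ the sum over $\ell$ is $O(Q^\delta)$.

{\em Degree $k=s=2$.} In this case
\[
2f_{2\ell}=q_\ell^2+2p_\ell q_\ell+q_{2\ell}+{\bf1}_{\delta=1}(p_\ell^2+p_{2\ell}).
\]
By (\ref{crit}), $y_2X^2\le1+o(1)$, and hence $y_2X\le\sqrt y+o(1)$. For small $\eta$ there is thus a constant $\zeta<1$ that bounds $y_2$, $(1+\eta)y_2X$ and $(1+\eta)y_2X^2/2$. If $\delta=1$ it can be chosen to bound $(1+\eta)^2y_2X^2$ as well. Inserting (\ref{pj}) gives
\[
y_2^\ell f_{2\ell}\le\zeta^\ell\Big[\tfrac12Y_\ell^2+C\big(BY_\ell+B^2+\sqrt N\big)\Big]
\le\tfrac12\zeta^{\ell-1}Y_\ell^2+C\zeta^\ell\big(B^2+\sqrt N\big).
\]
Since $Y_\ell^2\le\ell G_\ell^2$, the average of the exponential is at most
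\[
e^{O(B^2+\sqrt N)}\prod_{\ell\ge2}(1-\zeta^{\ell-1})^{-1/2}=e^{O(\epsilon_N)} .
\]
The bounds in the first two cases are deterministic. Hence (\ref{cycle}) implies (\ref{Z}). $\Box$

\medskip
We combine Lemma 2 with (\ref{ratio}). For each condensate,
\be
\log\Omega\le\log W+\Phi-D(\rho)+O(\epsilon_N),\qquad
D(\rho)=\sum_{i\in H}\int_{\min(k_i,K)}^{k_i'}\min\Big\{\log\frac xK,\ \log(1+\eta)\Big\}dx .
\label{upper}
\ee
Put $d_i=|k_i'-\min(k_i,K)|$. The integrand is negative below $K$ and positive above it, and $k_i'$ can exceed $\min(k_i,K)$ only if $k_i>K$. Each integral is therefore at least a positive constant times $\min(d_i,d_i^2/K)$. In particular $D\ge0$. Summing over the $e^{O(\epsilon_N)}$ condensates proves the upper bound in Theorem 1. For later use, the Cauchy--Schwarz inequality and $|H|K=O(R)$ give
\be
\sum_{i\in H}d_i=O\big(D+\sqrt{RD}\big).
\label{CS}
\ee

\medskip
We turn to the proof of Theorem 3. Now $\delta\ge3$ and $\gamma_c<\gamma<3$. By (\ref{mom}), $\sum_ik_i^2=O(N^{2/(\gamma-1)})$. Hence, for some $\xi>0$,
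\be
N^{-2}\sum_ik_i^2=O(N^{-2/\delta-\xi}).
\label{sub}
\ee
By Burnside's lemma, $\NU\prod_kN_k!/\NSG=\sum_\sigma P_\sigma$. The sum runs over the permutations that preserve degrees, and $P_\sigma$ is the probability that $\sigma$ is an automorphism of a uniform labelled graph. We show that the terms with $\sigma\ne{\rm id}$ have sum $o(1)$.

Let $\sigma$ move a set $S$ of $m\ge2$ nodes, and let $\ell_v$ be the length of the cycle through $v$. Take $\omega=\min(\xi/2,1/10)$. We put $\lambda_v=1$ for fixed nodes, and
\[
\lambda_v=e\,\big(N^{1+\omega}m^{-1/\ell_v}\big)^{1/k_v}\quad(v\in S),\qquad z_{ij}=\pi_{ij}\lambda_i\lambda_j .
\]
In an invariant graph, the links touching $S$ form a union of $\sigma$-orbits ${\cal O}$ of pairs, and they cover each $v\in S$ exactly $k_v$ times. The value of $z$ is constant on each orbit. Lemma 1(b) therefore gives
\be
P_\sigma\le\prod_{v\in S}\lambda_v^{-k_v}\prod_{\cal O}\big(1+z_{\cal O}^{|{\cal O}|}\big),
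\label{Psigma}
\ee
where ${\cal O}$ runs over the orbits of pairs touching $S$. We share the logarithm of each factor of the last product equally among the pairs of its orbit. We then charge each pair to a moved end $v$, and check that $v$ receives $o(k_v)$ in total, uniformly.

Call a moved node {\em small} if $k_v\le5/\omega$. All nodes have $\lambda_v\le eN^{(1+\omega)/\delta}$. The nodes that are not small have $\lambda_v\le eN^{\omega/4}$, and those with $k_v>\log N$ have $\lambda_v\le e^3$.

Consider first two opposite nodes of an even cycle. Each node is in at most one such pair, and its share is at most $\log(1+z)$. This is $o(1)$ if $k_v\le\log N$, and $O(1)=o(k_v)$ otherwise. Every other pair $vj$ has $|{\cal O}|\ge\max(\ell_v,\ell_j)\ge2$, and its share is at most $\min(z^{|{\cal O}|},z^2)$.

If both ends are small, we use $\lambda_v\le eN^{(1+\omega)/3}m^{-1/(3\ell_v)}$ at each end. This gives
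\[
z^{|{\cal O}|}\le(CN^{-1/3+\omega})^{|{\cal O}|}m^{-2/3}\le CN^{-2/3+2\omega}m^{-2/3}.
\]
The sum over the at most $m$ small partners of $v$ is $O(N^{-1/3+2\omega})=o(1)$.

The remaining pairs are charged to the moved end, or to an end of lower degree if both are moved. The other end $j$ is then fixed, or it is not small and has $k_j\ge k_v$. If $k_v\le\log N$, Eq.~(\ref{sub}) bounds the charge by
\[
C(\log N)^2\,N^{-2/\delta-\xi}\,N^{2(1+\omega)/\delta+\omega/2}=o(1).
\]
If $k_v>\log N$, Eq.~(\ref{mom}) with $T=N/k_v$ bounds it by $C\sum_j\pi_{vj}^2=O\big(k_v(\Delta/N)^{\gamma-2}\big)=o(k_v)$.

The last product in (\ref{Psigma}) is thus at most $\exp\sum_{v\in S}k_v$. It follows that $P_\sigma\le N^{-(1+\omega)m}m^{{\rm cyc}(\sigma)}$, where ${\rm cyc}(\sigma)$ is the number of cycles in $S$. The sum of $m^{\rm cyc}$ over all permutations of $m$ letters is $m(m+1)\cdots(2m-1)\le4^mm!$. Therefore
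\[
\sum_{\sigma\ne{\rm id}}P_\sigma\le\sum_{m\ge2}\binom Nm4^mm!\,N^{-(1+\omega)m}\le\sum_{m\ge2}(4N^{-\omega})^m=o(1),
\]
which proves Theorem 3. $\Box$

\section{Algorithms}

The lower bound in Theorem 1 follows from two explicit constructions. Each builds a condensate first and then wires the other nodes freely. The first one is for $\delta\ge2$.

\medskip\noindent-Algorithm I-
\begin{itemize}
\item If the sequence is balanced, put $t=\lfloor\sum_ir_i/\delta\rfloor$. Obtain $\rho$ from $r$ by lowering its entries by less than $\delta$ in total, so that $\sum_i\rho_i=\delta t$. If it is not balanced, put $t=0$ and $\rho=0$.
\item List the hubs, writing hub $i$ in $\rho_i$ consecutive positions. Deal the list cyclically to $t$ nodes of degree $\delta$, and draw the corresponding links. Since $\rho_i\le t$, no double link is created.
\item Place on the other nodes any labelled simple graph with degrees $k_i-\rho_i$.
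\end{itemize}
The second one is for $\delta=1$, where every sequence is balanced.

\medskip\noindent-Algorithm II-
\begin{itemize}
\item Put $\rho=r$. If $M-\sum_i\rho_i$ is odd, raise $\rho_i$ by one at some node that is not a leaf.
\item Attach $\rho_i$ leaves to each node $i$. This uses $O(R)=o(N_1)$ leaves. The number left is even, and they are paired into isolated links.
\item Place on the nodes that are not leaves any labelled simple graph with degrees $k_i-\rho_i$.
\end{itemize}

We bound the number of choices in the last step that lead to one isomorphism class. Each such choice is recovered from a fixed representative of the class in three stages. We label the nodes of degree above $\delta$. We delete nodes of degree $\delta$ with the prescribed neighbourhoods (all the leaves, if $\delta=1$). We then label the nodes of degree $\delta$ that are left. The choice made at the second stage is immaterial, because nodes with the same neighbours are exchanged by an automorphism. Each class therefore arises at most $|\Gamma|\prod_{k>k_0}N_k!$ times, and Lemma 1(a) gives
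\[
\NU\ge W'e^{-O(\epsilon_N)} .
\]

In the balanced case, each of the $O(B)$ nodes with $\rho_i>0$ or $k_i>K$ has $k_i'=\min(k_i,K)+O(1)$. The right side of (\ref{ratio}) is then $\Phi+O(\epsilon_N)$. In the unbalanced case $\rho=0$, and $\sum_ir_i<\delta\Delta$ gives $\Phi=O((\Delta+B)\log N)$. This completes the proof of Theorem 1. $\Box$

\medskip
Theorem 2 now follows. By (\ref{upper}) and the lower bound just proved, the classes with $D(\rho)>C\epsilon_N$ form a fraction at most $e^{-\epsilon_N}$ of all classes, if $C$ is large. For the other classes (\ref{CS}) gives (\ref{screen}). $\Box$

\medskip
For the power laws of Eq.~(\ref{iid}), a typical unlabelled network thus has a condensate of order $R$ nodes. In a typical labelled network with $\delta\ge2$, Lemma 1(b) bounds its mean size by $O(N(R/N)^\delta)=o(R)$. Uniform sampling of labelled graphs, for instance by link swapping, therefore almost never produces a typical structure when $\gamma<\gamma_c$.

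In conclusion, we have counted the simple scale-free networks that remain distinct when their labels are removed, with no structural cutoff. Below $\gamma_c$ the energy $E$ is partly compensated by the term $\Phi$, which is the entropy gained when the nodes of minimal degree condense and cut the hubs down to the degree $K$. Above $\gamma_c$, networks of minimal degree at least three are almost all rigid. Two limits of these results should be stated. Below $\gamma_c$ we determine $\log\NU$ up to the error $\epsilon_N$, and do not give an asymptotic equivalent of $\NU$ itself. We also leave open the size of the symmetry term exactly at $\gamma_c$, and the whole range $\gamma\le2$.

\begin{thebibliography}{99}
\bibitem{Bianconi} G. Bianconi, {\em A statistical mechanics approach for scale-free networks and finite-scale networks}, Chaos {\bf17}, 026114 (2007).
\bibitem{BC} E. A. Bender and E. R. Canfield, J. Combin. Theory A {\bf24}, 296 (1978).
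\bibitem{Bollobas80} B. Bollob\'as, European J. Combin. {\bf1}, 311 (1980).
\bibitem{Bianconi09} G. Bianconi, Phys. Rev. E {\bf79}, 036114 (2009).
\bibitem{LW} A. Liebenau and N. Wormald, J. Eur. Math. Soc. {\bf26}, 1 (2024).
\bibitem{GW} P. Gao and N. Wormald, {\em Enumeration of graphs with a heavy-tailed degree sequence}, arXiv:1404.1250.
\bibitem{Bollobas82} B. Bollob\'as, J. London Math. Soc. (2) {\bf26}, 201 (1982).
\bibitem{MW} B. D. McKay and N. C. Wormald, Combinatorica {\bf4}, 325 (1984).
\bibitem{BGS} L. Brick, P. Gao and A. Southwell, {\em The threshold of symmetry in random graphs with specified degree sequences}, arXiv:2004.01794.
\bibitem{Wright} E. M. Wright, Proc. London Math. Soc. (3) {\bf28}, 577 (1974).
\bibitem{Luczak} T. {\L}uczak, J. Graph Theory {\bf15}, 303 (1991).
\bibitem{EK} O. Evnin and D. Krioukov, {\em Ensemble inequivalence and phase transitions in unlabeled networks}, arXiv:2411.02739.
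\bibitem{Paton} J. Paton, H. Hartle, H. Stepanyants, P. van der Hoorn and D. Krioukov, {\em Entropy of labeled versus unlabeled networks}, arXiv:2204.08508.
\bibitem{Read} R. C. Read, J. London Math. Soc. {\bf34}, 417 (1959).
\bibitem{McKay} B. D. McKay, Congr. Numer. {\bf33}, 213 (1981).
\bibitem{GO} P. Gao and Y. Ohapkin, Random Struct. Algorithms {\bf62}, 911 (2023).
\end{thebibliography}
\end{document}
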